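\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}_2}

\title{The Euclidean window of $\mathbb{Z}[\sqrt{14}]$ by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v$ be the valuation of $\Q(\sqrt{14})$ at the prime above $2$. Cardon
recently proved that the weighted norm $|N(x)|(t/2)^{v(x)}$ is a Euclidean
function on $\Z[\sqrt{14}]$ exactly when
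\[
 \sqrt5<t\le T=\sqrt{\frac{8}{104051\sqrt2-55617\sqrt7}}.
\]
His proof rests on a computer search through $2^{25}$ squares. We prove his
theorem, including the bound $4$ on the valuations of the remainders, without
a computer. An element of the field is described by a periodic sequence of
digits. The norms of its small remainders are products of two series in the
digits, and their valuations are governed by a recurrence modulo $16$. Both
division at the weight $T$ and its failure above $T$ come from the single word
$1,-1,0,1,0,0,0,-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The ring $R=\Z[\sqrt{14}]$ has unique factorization, but the absolute value of
the norm $N$ does not give a division algorithm on it. The failure is as small
as it could be. Bedocchi~\cite{Bedocchi} showed that division of $a$ by $b$
fails only when $a/b$ is congruent modulo $R$ to
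\[
 p=\frac{3+\sqrt{14}}2 .
\]
Harper~\cite{Harper} proved by sieve methods that $R$ is nevertheless a
Euclidean domain.

Since the denominator of $p$ is $2$, one may try to repair the norm by
changing its value at the prime $\pi=4+\sqrt{14}$ of norm $2$. Write $v$ for
the $\pi$-adic valuation of $K=\Q(\sqrt{14})$, and for a weight $t>0$ put
\[
 \phi_t(x)=|N(x)|\,(t/2)^{v(x)}\quad(x\ne0),\qquad \phi_t(0)=0.
\]
Cavallar and Lemmermeyer~\cite{CL} named the set of weights for which $\phi_t$
is Euclidean the \emph{Euclidean window} of $\pi R$. They confined it to
$(\sqrt5,\sqrt7)$ and left open whether it is empty. Cardon has now determined
it.

\begin{theorem}[Cardon {\cite[Theorem~1.1]{Cardon}}]\label{thm:main}
Put
\[
 T=\sqrt{\frac{8}{104051\sqrt2-55617\sqrt7}}=2.2468\ldots.
\]
The weights $t>0$ for which $\phi_t$ is a Euclidean function on $R$ form the
interval $(\sqrt5,T]$. Moreover, if $z\in K\setminus R$ and $v(z)\ge0$, then
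some $w\in z+R$ has $0\le v(w)\le4$ and $\phi_T(w)<1$.
\end{theorem}

\begin{corollary}[Cardon {\cite[Corollary~1.2]{Cardon}}]\label{cor:integer}
The function $2^{v(x)}|N(x)|^6$, extended by $0$ at $x=0$, is a Euclidean
function on $R$.
\end{corollary}

The proof in~\cite{Cardon} is the only earlier one that we know. A computer
tests $2^{25}$ squares, builds a directed graph on the $527616$ squares that
survive, and examines the walks in a subgraph with $432$ vertices and $2106$
edges. A second computation is used to show that $T$ is sharp. Our purpose is
to give a self-contained proof in which every calculation is printed and can be
done by hand.

The tool is the recurrence attached to the negative continued fraction
$\pi=8-1/(4-1/\pi)$. The use of such expansions for inhomogeneous minima goes
back to the divided cells of Barnes and Swinnerton-Dyer~\cite{BSD}. Our digits
and the product formula~\eqref{eq:corner} are a two-sided form of those of
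Pinner~\cite{Pinner1,Pinner2}, whose results cover the unweighted problem for
$\sqrt{14}$. What we add is that the same recurrence, read modulo $16$, keeps
track of the valuations, and that the two kinds of information together force
the digits.

We also owe several things to~\cite{Cardon}, although we use none of its
results. The division of the proof into two statements is Cardon's, and so is
the use of representatives of large valuation. Condition~\eqref{eq:exc} below
defines his set $\mathcal X$, with $2/T$ in place of $8/9$. We found the word
in the abstract by writing his critical orbit in digits. The classes in
\S\ref{sec:family} and the progression $33$ modulo $64$ are his, and only
their description and verification are new.

\subsection{The plan of the proof}
Let $\rho=2/T$. Apart from the known lower endpoint, the theorem comes down to
two statements.
\begin{enumerate}
\item[(A)] If $t>T$, there is a $z\in K$ such that $\phi_t(z-q)\ge1$ for all
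$q\in R$.
\item[(B)] If $z\in K$ lies neither in $R$ nor in $p+R$, there is a $q\in R$
with $v(q)\le4$ and $|N(z-q)|<\rho^{v(q)}$.
\end{enumerate}
A counterexample to (B) has all its digits in $\{-1,0,1\}$. Congruences and
four numerical inequalities show that, up to symmetry, its digits contain the
word $1,-1,0,1,0,0,0,-1$ and its mirror image, joined at the first letter. The
remainder at the junction then satisfies the inequality in (B). For (A) we
repeat this symmetric block periodically, with long runs of zeros and a single
digit $1$ between the copies.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and treats the lower endpoint.
Section~\ref{sec:digits} expresses norms and valuations in terms of digits.
Statements (B) and (A) are proved in \S\ref{sec:word} and \S\ref{sec:family},
and the theorem is deduced in \S\ref{sec:proofs}. Two questions are raised in
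\S\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Constants}
We regard $K$ as a subfield of $\R$ and denote conjugation by a bar. The unit
$\eps=15+4\sqrt{14}=29.9666\ldots$ has norm $1$, and
\begin{equation}\label{eq:identities}
 \pi=\eps\bar\pi,\qquad \bar\pi^2=2\eps^{-1},\qquad
 \bar\pi+\pi=8,\qquad 1+\eps=4\pi .
\end{equation}
Let
\[
 \kappa=\frac{1-\bar\pi}2=p-3=0.370828\ldots,\qquad
 V=p+1-\eps^{-1}+\eps^{-3}=4.33749\ldots.
\]
From $\eps^3=13455+3596\sqrt{14}$ we get $2V=26885-7183\sqrt{14}$ and
$2V\bar\pi=208102-55617\sqrt{14}$. The definition of $T$ therefore says that
$\rho^2=V\bar\pi/\sqrt2$. Hence
\begin{equation}\label{eq:rho}
 \rho^4=\frac{V^2}{\eps}=0.6278\ldots,\qquad 0.89<\rho<0.891 .
\end{equation}
In particular $T>\sqrt5$.

\subsection{Euclidean functions and remainders}\label{sec:euclid}
As in~\cite{CL}, a function $f\colon R\to\R_{\ge0}$ is \emph{Euclidean} if it
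vanishes exactly at $0$, takes finitely many values below any bound, and for
all $a,b\in R$ with $b\ne0$ satisfies $f(a-bq)<f(b)$ for some $q\in R$. We call
$z+R$ the \emph{class} of $z\in K$, and $z-q$ the \emph{remainder} of $z$ with
\emph{quotient} $q\in R$. Since $\phi_t$ is multiplicative, the last condition
says that every $z\in K$ has a remainder $w$ with $\phi_t(w)<1$. The first two
conditions hold for $t>1$, because $\phi_t(\pi^jy)=t^j|N(y)|$ when $y\in R$ is
prime to $\pi$.

\subsection{The lower endpoint}
The following fact is well known; see~\cite[Section~3]{CL}.

\begin{lemma}\label{lem:p}
Every element of $p+R$ has valuation $-2$, and the least value of $\phi_t$ on
$p+R$ is $5/t^2$.
\end{lemma}

\begin{proof}
The elements are $(A+B\sqrt{14})/2$ with $A$ and $B$ odd, and the numerator is
prime to $\pi$. Its norm $A^2-14B^2$ is $3$ modulo $8$, and it differs from
$3$, which is not a square modulo $7$. So its absolute value is at least $5$.
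The value $-5$ occurs for $p$.
\end{proof}

\section{Coordinates, digits, and corner remainders}\label{sec:digits}

In this section we attach two sequences of integers, $(d_n)$ and $(m_n)$, to an
element of $K$. The first gives the norms of certain remainders, and the second
gives the valuations of their quotients.

\subsection{Coordinates}
For $j\in\Z$ let $\theta_{2j}=\eps^j$ and $\theta_{2j+1}=\eps^j\pi$. Let
$a_n=8$ for even $n$ and $a_n=4$ for odd $n$. By~\eqref{eq:identities} we have
$\theta_{-n}=\bar\theta_n$ and $\theta_{n-1}+\theta_{n+1}=a_n\theta_n$. The
$n$th \emph{coordinate} $w_n$ of $w\in K$ is the coefficient of $\sqrt{14}$ in
$\theta_nw$. Thus
\begin{equation}\label{eq:rec}
 w_{n-1}+w_{n+1}=a_nw_n,\qquad (\eps w)_n=w_{n+2},\qquad (-\bar w)_n=w_{-n}.
\end{equation}
For $w=a+b\sqrt{14}$ we find
\begin{equation}\label{eq:first}
 w_0=b,\qquad w_{\pm1}=4b\pm a,\qquad w_{\pm2}=15b\pm4a .
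\end{equation}
It follows that any two consecutive coordinates can be prescribed in $\Q$, that
they determine $w$, and that they are integers exactly when $w\in R$.

\begin{lemma}\label{lem:coord}
Let $w\in K$.
\begin{enumerate}
\item[(a)] If $n$ is even, then $\eps^{n/2}w=w_{n+1}-\bar\pi w_n$ and
$-\eps^{-n/2}\bar w=w_{n-1}-\bar\pi w_n$.
\item[(b)] If $e$ is even and $o=e\pm1$, then
$v(w)=\min\{2\ord w_o,\ 1+2\ord w_e\}$.
\item[(c)] If $n$ is odd, $w_n=u$ and $w_{n\pm1}=2u\pm y$, then
$N(w)=2y^2-7u^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:rec} it is enough to prove (a) for $n=0$ and (c) for $n=1$. Both
follow from~\eqref{eq:first}, with $u=a+4b$ and $y=2a+7b$. Part (b) follows
from (a), since $v(\bar\pi)=1$ and $v=2\ord$ on $\Q$.
\end{proof}

\subsection{Digits}
Let $z\in K$, and let $c$ be a positive integer with $cz\in R$. Some positive
power of $\eps$ is $1$ modulo $cR$, so the sequence $(z_n)$ is periodic modulo
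$1$. We can therefore choose a periodic sequence $(x_n)$ such that
$|x_n|\le1/2$ and
\[
 m_n=2(z_n+x_n)
\]
is an odd integer for all $n$. We call any such sequence an \emph{expansion} of
$z$. Its \emph{digits} are
\begin{equation}\label{eq:digit}
 d_n=a_nx_n-x_{n-1}-x_{n+1}=\tfrac12(a_nm_n-m_{n-1}-m_{n+1}).
\end{equation}
They form a periodic sequence of integers. Because $m_n$ is odd,
\begin{equation}\label{eq:cong}
 m_{n-1}+m_{n+1}\equiv
 \begin{cases}
  8-2d_n \pmod{16}&\text{for even $n$},\\
  4-2d_n \pmod{8}&\text{for odd $n$}.
 \end{cases}
\end{equation}
In particular,
\begin{equation}\label{eq:modfour}
 m_{n+1}\equiv
 \begin{cases}
  \phantom{-}m_{n-1}\pmod4&\text{if $d_n$ is odd},\\
  -m_{n-1}\pmod4&\text{if $d_n$ is even}.
 \end{cases}
\end{equation}

The maps $z\mapsto\eps^jz$, $z\mapsto-z$ and $z\mapsto-\eps^{-j}\bar z$
preserve $R$, norms and valuations. They act on the sequences $(x_n)$, $(m_n)$,
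$(d_n)$ by an even \emph{shift}, by \emph{negation}, and by the
\emph{reflection} $n\mapsto2j-n$ about $j$. We use these symmetries to
normalize positions and signs.

\subsection{Tails}
For $j\ge1$ let $\lambda_j=\theta_{-j}$ and $\tau_j=\sum_{i\ge j}\lambda_i$.
Then $\lambda_1=\bar\pi$ and $\lambda_2=\eps^{-1}$, and increasing $j$ by $2$
divides both $\lambda_j$ and $\tau_j$ by $\eps$. To six decimal places the
values are as follows.
\[
\begin{array}{c|cccccc}
 j&1&2&3&4&5&6\\ \hline
 \lambda_j&0.258343&0.033370&0.008621&0.001114&0.000288&0.000037\\
 \tau_j&0.301784&0.043441&0.010071&0.001450&0.000336&0.000048
\end{array}
\]
Note that $\tau_1<\kappa$, and that $\lambda_j>\tau_{j+1}$ for all $j$. For
even $n$ define the left and right \emph{tails}
\begin{equation}\label{eq:tails}
 l_n=\sum_{j\ge1}\lambda_jd_{n-j}=x_{n-1}-\bar\pi x_n,\qquad
 r_n=\sum_{j\ge1}\lambda_jd_{n+j}=x_{n+1}-\bar\pi x_n .
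\end{equation}
The sums are evaluated by substituting~\eqref{eq:digit}; the recurrence for
$\theta_n$ cancels all but two terms.

\subsection{Corner remainders}
For $n\in\Z$ and $s=\pm1$, let $q(n,s)\in R$ have the coordinates $(m_n-s)/2$
and $(m_{n+1}-s)/2$ at $n$ and $n+1$. We call
\[
 w(n,s)=z-q(n,s)
\]
a \emph{corner remainder}. Its coordinates at $n$ and $n+1$ are $s/2-x_n$ and
$s/2-x_{n+1}$. Let $h=v(q(n,s))$, and write $\{n,n+1\}=\{e,o\}$ with $e$ even.
Lemma~\ref{lem:coord}(b) gives
\begin{equation}\label{eq:val}
\begin{aligned}
 h\ge1&\iff m_o\equiv s\pmod4,\\
 h\ge2&\iff m_o\equiv m_e\equiv s\pmod4,\\
 h\ge4&\iff m_o\equiv m_e\equiv s\pmod8,\\
 h\ge5&\iff h\ge4\ \text{ and }\ m_o\equiv s\pmod{16}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:norms}
\mbox{}
\begin{enumerate}
\item[(a)] Let $n$ be even, and let $w$ be a remainder of $z$ with
$w_n=s/2-x_n$. There are integers $i,j$ with $i+j=3-sd_n$ such that
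\begin{equation}\label{eq:row}
 -\eps^{-n/2}\bar w=s(i+\kappa-sl_n),\qquad \eps^{n/2}w=s(j+\kappa-sr_n).
\end{equation}
The case $i=0$ is $w=w(n-1,s)$, and the case $j=0$ is $w=w(n,s)$. Thus
\begin{equation}\label{eq:corner}
\begin{aligned}
 -N(w(n-1,s))&=(\kappa-sl_n)(p-sd_n-sr_n),\\
 -N(w(n,s))&=(p-sd_n-sl_n)(\kappa-sr_n).
\end{aligned}
\end{equation}
\item[(b)] If $n$ is odd and $d_n=1$, then
\begin{equation}\label{eq:odd}
 -N(w(n,1))=\eps^{-1}(p-d_{n-1}-l_{n-1})(p-d_{n+1}-r_{n+1}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $w_{n-1}=s(i+\frac12)-x_{n-1}$ and $w_{n+1}=s(j+\frac12)-x_{n+1}$
with $i,j\in\Z$. The relation $w_{n-1}+w_{n+1}=8w_n$ becomes $i+j=3-sd_n$. Now
apply Lemma~\ref{lem:coord}(a) and~\eqref{eq:tails}.

(b) The coordinate of $w(n,1)$ at $n-1$ is
$4(\frac12-x_n)-(\frac12-x_{n+1})=\frac12-x_{n-1}$, so $w(n,1)=w(n-1,1)$.
Multiply the first formula of~\eqref{eq:row} at $n-1$, where $j=0$, by the
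second formula at $n+1$, where $i=0$.
\end{proof}

\section{The critical word and the number \texorpdfstring{$T$}{T}}
\label{sec:word}

Call $z\in K\setminus R$ \emph{exceptional} if
\begin{equation}\label{eq:exc}
 |N(z-q)|\ge\rho^{v(q)}\qquad\text{for all $q\in R$ with $v(q)\le4$}.
\end{equation}
The three symmetries preserve this property. Statement (B) says that all
exceptional elements lie in $p+R$. From \S\ref{sec:bound} to the end of this
section, $z$ is exceptional and $(x_n)$ is an expansion of $z$.

\subsection{The critical word}
Let
\[
 W=(1,-1,0,1,0,0,0,-1).
\]
Suppose that the digits of some element of $K$ satisfy $(d_1,\dots,d_8)=W$ and
$d_n=0$ for $8<n<k$. For $\mu=1$ and for $\mu=9$, the
congruences~\eqref{eq:cong} with $1<n<k$ have the solution
\begin{equation}\label{eq:table}
\begin{array}{c|ccccccc|cccc}
 n&1&2&3&4&5&6&7&8&9&10&11\\ \hline
 m_n&\mu&1&10-\mu&3&\mu-4&1&12-\mu&3&\mu-2&1&10-\mu
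\end{array}
\end{equation}
for $1\le n\le k$, in which the last four entries repeat. Entries at odd
positions are read modulo $16$, and entries at even positions modulo $8$. If
$(m_n)$ agrees with this solution at two consecutive positions, it agrees with
it throughout $1\le n\le k$.

\subsection{The digits are small}\label{sec:bound}

\begin{lemma}\label{lem:strip}
For even $n$ we have $|x_n|<0.213$.
\end{lemma}

\begin{proof}
We may take $n=0$. If $|x_0|\ge0.213$, there is a remainder
$w=z-q=a+b\sqrt{14}$ with $|b|\le0.287$ and $|a|\le1$ such that the rational
part of $q$ is odd. Then $v(q)=0$, so $|N(w)|\ge1$. Since $w\ne\pm1$, this
forces $N(w)\le-1$. Hence $|a|\le c$, where $c=\sqrt{14b^2-1}<0.392$. Both
numbers $N(w\pm1)=(a\pm1)^2-1-c^2$ lie in $[-2c,2c]$, and $2c<0.784<\rho^2$.
But the quotients $q\mp1$ differ by $2$, so one of them has valuation at most
$2$. This violates~\eqref{eq:exc}.
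\end{proof}

\begin{lemma}\label{lem:small}
All digits lie in $\{-1,0,1\}$. If $n$ is odd and $d_n\ne0$, then
$d_n\equiv m_n\pmod4$.
\end{lemma}

\begin{proof}
First let $n$ be odd. By negation we may assume that $m_n\equiv1\pmod4$, and we
must show that $d_n\in\{0,1\}$. Write $[y,u]$ for the element of $K$ with
coordinates $u$ at $n$ and $2u\pm y$ at $n\pm1$. Its norm is $2y^2-7u^2$, and
it lies in $R$ when $y,u\in\Z$.

Every quotient with $q_n=(m_n+1)/2$ has valuation $0$. One of these quotients
gives a remainder $[y,-\frac12-x_n]$ with $|y|\le\frac12$. Its norm is at most
$\frac12$, and hence at most $-1$. So $7(\frac12+x_n)^2\ge1$, which gives
$x_n>-\frac18$. By Lemma~\ref{lem:strip}, the integer
$d_n=4x_n-x_{n-1}-x_{n+1}$ is therefore $0$, $1$ or $2$.

Suppose that $d_n=2$. By~\eqref{eq:modfour} and a reflection about $n$, we may
assume that $m_{n-1}\equiv3\pmod4$. Now write $w(n,1)=[y,u]$. Then
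\[
 u=\tfrac12-x_n\ge0,\qquad y+2u=\tfrac12-x_{n+1}<1,\qquad
 y-2u=\tfrac12+x_{n-1}>0.287,
\]
where the last equality uses $d_n=2$. It follows that $w(n-1,1)=[y-1,u]$. This
remainder has positive norm, since $1-y>2u$, and its quotient has valuation $1$
by~\eqref{eq:val}. Hence $2(1-y)^2\ge\rho>8/9$, and $y<1/3$. Put
$\alpha=y-u\sqrt{7/2}$ and $\beta=y+u\sqrt{7/2}=2y-\alpha$. Then
\[
 0.287<\alpha<1/3,\qquad 0.287<\beta<0.38 .
\]
The norm $2\alpha\beta$ of $w(n,1)$ lies between $0$ and $\rho^4$, so
$v(q(n,1))\ge5$. The elements $g=[-4,-2]$, $[24,13]$, $[9,5]$ of $R$ have
valuations $2$, $0$, $0$, and the quotients of the remainders $w(n,1)+g$
therefore have these valuations too. Whatever the value of $\alpha$, one of
these remainders violates~\eqref{eq:exc}:
\begin{center}\small
\begin{tabular}{clll}
\toprule
$g$&range of $\alpha$&$|N(w(n,1)+g)|$&upper bound\\ \midrule
$[-4,-2]$&$[0.287,\,0.311]$&$2(\alpha-0.2583\ldots)(7.7416\ldots-\beta)$&
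 $2(0.053)(7.46)<\rho^2$\\
$[24,13]$&$[0.311,\,0.33]$&$2\,|\alpha-0.3207\ldots|\,(48.3207\ldots+\beta)$&
 $2(0.01)(49)<1$\\
$[9,5]$&$[0.33,\,1/3]$&$2(0.3541\ldots-\alpha)(18.3541\ldots+\beta)$&
 $2(0.025)(19)<1$\\
\bottomrule
\end{tabular}
\end{center}
So $d_n\ne2$, and the odd positions are settled.

Now let $n$ be even. Then $|d_n|<8(0.213)+1<3$. If $d_n=\pm2$, then
$m_{n+1}\equiv-m_{n-1}\pmod4$, so $|d_{n-1}+d_{n+1}|\le1$ by the first part.
Using~\eqref{eq:digit} we reach the contradiction
\[
 7\le|4d_n+d_{n-1}+d_{n+1}|=|30x_n-x_{n-2}-x_{n+2}|<32(0.213)<7.\qedhere
\]
\end{proof}

All tails now have absolute value at most $\tau_1<\kappa$. In particular, every
factor on the right of~\eqref{eq:corner} and~\eqref{eq:odd} is positive.

\subsection{Nonzero digits at odd positions}

\begin{lemma}\label{lem:odd}
Let $n$ be odd and $d_n\ne0$.
\begin{enumerate}
\item[(a)] We have $m_{n-1}\equiv m_n\equiv m_{n+1}\equiv d_n\pmod8$.
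\item[(b)] Either $m_n\equiv d_n\pmod{16}$, or
$(d_{n-2},\dots,d_{n+2})=d_n\cdot(0,-1,1,-1,0)$.
\item[(c)] We have $d_{n+2}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $d_n=1$, so that $m_n\equiv1\pmod4$. Consider the factor
$P=p-d_{n+1}-r_{n+1}$ in~\eqref{eq:odd}. If $d_{n+1}\ge0$, then
$P\le p+\tau_1$. If $d_{n+1}=-1$, then $m_{n+2}\equiv1\pmod4$, so
$d_{n+2}\in\{0,1\}$ by Lemma~\ref{lem:small}, and
$P\le p+1-\lambda_1d_{n+2}+\tau_2$. Thus $P<4.42$ always, and $P<4.16$ unless
$(d_{n+1},d_{n+2})=(-1,0)$. The mirror image of this statement holds for the
other factor. Now
\[
 4.42^2/\eps<0.66<\rho^3,\qquad (4.42)(4.16)/\eps<0.62<\rho^4 .
\]
By~\eqref{eq:exc}, the quotient $q(n,1)=q(n-1,1)$ has valuation at least $4$,
and at least $5$ unless the digits are as displayed in (b). Parts (a) and (b)
follow from~\eqref{eq:val}.

If $d_{n+2}\ne0$, then $d_{n+2}\equiv m_{n+1}\equiv1\pmod8$ by (a), and
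$m_n\equiv m_{n+2}\equiv1\pmod{16}$ by (b). Then~\eqref{eq:cong} gives
$d_{n+1}\equiv3\pmod8$, which is impossible.
\end{proof}

\subsection{Nonzero digits at even positions}
Let $n$ be even and $d_n\ne0$. Then $m_{n-1}\equiv m_{n+1}\pmod4$. With all
congruences taken modulo $4$, we say that $n$ has
\begin{itemize}
\item \emph{type $0$} if $m_{n\pm1}\equiv-d_n$,
\item \emph{type $1$} if $m_{n\pm1}\equiv d_n$ and $m_n\equiv-d_n$,
\item \emph{type $2$} if $m_{n\pm1}\equiv m_n\equiv d_n$.
\end{itemize}
Suppose that $d_n=1$ and that $n$ has type $h\in\{0,1\}$. Then $v(q(n,1))=h$,
so~\eqref{eq:corner} and~\eqref{eq:exc} show that
\begin{equation}\label{eq:test}
 l_n\ge-x\ \text{ and }\ r_n\ge-y\quad\Longrightarrow\quad
 \rho^h\le G(x,y):=(2+\kappa+x)(\kappa+y).
\end{equation}
We need four values of $G$:
\begin{align}
 G(0.0432,0.0432)&<(2.4141)(0.4141)<1,\label{eq:G1}\\
 G(\tau_1,\tau_4)&<(2.6727)(0.3723)<1,\label{eq:G2}\\
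 G(\tau_4,\tau_4)&<(2.3723)(0.3723)<0.89<\rho,\label{eq:G3}\\
 G(0.0262,\tau_5)&<(2.3971)(0.3712)<0.89<\rho.\label{eq:G4}
\end{align}

\begin{lemma}\label{lem:type0}
Let $n$ have type $0$. Then one of $d_{n-1}$, $d_{n+1}$ is $-d_n$ and the other
is $0$, and $m_{n-1}\equiv m_n\equiv m_{n+1}\equiv-d_n\pmod8$. If $d_{n+1}=0$,
then $d_{n+2}=-d_n$ and $n+2$ has type $1$.
\end{lemma}

\begin{proof}
Assume that $d_n=1$, so that $m_{n\pm1}\equiv-1\pmod4$. Suppose that
$d_{n-1}=d_{n+1}=0$. One of $d_{n+3}$, $d_{n+5}$ vanishes by
Lemma~\ref{lem:odd}(c), so $r_n\ge-\tau_2+\lambda_5>-0.0432$. The same bound
holds for $l_n$, contrary to~\eqref{eq:test} and~\eqref{eq:G1}.

By Lemma~\ref{lem:odd}(c) and a reflection, we may therefore assume that
$d_{n-1}\ne0$ and $d_{n+1}=0$. Lemma~\ref{lem:odd}(a) gives $d_{n-1}=-1$ and
$m_{n-1}\equiv m_n\equiv-1\pmod8$. By~\eqref{eq:cong},
$m_{n+1}\equiv-1\pmod8$ and $m_{n+2}\equiv1\pmod4$. If $d_{n+2}=1$, then
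$r_n>0$. If $d_{n+2}=0$, then $m_{n+3}\equiv1\pmod4$, so $d_{n+3}\ge0$ and
$r_n\ge-\tau_4$. Both cases are excluded by~\eqref{eq:G2}. Hence $d_{n+2}=-1$,
and the residues just found show that $n+2$ has type $1$.
\end{proof}

\begin{lemma}\label{lem:type1}
Let $n$ have type $1$. Then exactly one of $m_{n-1}$, $m_{n+1}$ is congruent to
$d_n$ modulo $8$. If it is $m_{n-1}$, then $(d_{n-3},\dots,d_{n+4})=d_nW$.
\end{lemma}

\begin{proof}
Assume that $n=4$ and $d_4=1$. Then $m_3\equiv m_5\equiv1$ and
$m_4\equiv3\pmod4$, while $m_3+m_5\equiv6\pmod8$. This gives the first
assertion. Let $m_3\equiv1$ and $m_5\equiv5\pmod8$. By
Lemma~\ref{lem:odd}(a) we have $d_3=d_5=0$, and so
$m_2\equiv m_6\equiv1\pmod4$.

If $d_6=-1$, then $6$ has type $0$, and Lemma~\ref{lem:type0} gives
$m_5\equiv1\pmod8$, which is false. If $d_6=1$, then $r_4>0$. If $d_6=0$, then
$m_7\not\equiv m_6\pmod4$, so $d_7=0$ by Lemma~\ref{lem:odd}(a). In either
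remaining case $r_4\ge-\tau_4$.

In the same way, $d_2\ge0$ would give $l_4\ge-\tau_4$, which is excluded
by~\eqref{eq:G3}. So $d_2=-1$ and $2$ has type $0$. Lemma~\ref{lem:type0} now
gives $d_1=1$, whence
\[
 l_4\ge-\lambda_2+\lambda_3-\tau_4>-0.0262 .
\]
By~\eqref{eq:G4} we must have $r_4<-\tau_5$. This rules out $d_6=1$, so
$d_6=d_7=0$, and then it forces $d_8=-1$.
\end{proof}

\subsection{The critical bound}
The next lemma is the only place in this section where the exact value of $T$
matters.

\begin{lemma}\label{lem:critical}
No position has type $0$ or type $1$.
\end{lemma}

\begin{proof}
Otherwise, by Lemmas~\ref{lem:type0} and~\ref{lem:type1} and the symmetries, we
may assume that $(d_1,\dots,d_8)=W$. We claim that this implies
\begin{equation}\label{eq:claim}
 m_1\equiv9\pmod{16}\qquad\text{and}\qquad p-d_2-r_2<V .
\end{equation}
By periodicity there is a least $k>8$ with $d_k\ne0$. By
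Lemma~\ref{lem:odd}(a) we have $m_1\equiv m_2\equiv1\pmod8$,
so~\eqref{eq:table} holds up to position $k$, with $\mu=1$ or $\mu=9$.

Suppose that $k$ is even. Then $(m_{k-1},m_k)$ is $(-1,1)$ or $(1,3)$ modulo
$8$. Its entries differ modulo $4$, so $k$ does not have type $2$, nor type $0$
by Lemma~\ref{lem:type0}. Thus $k$ has type $1$. As $m_{k-1}\equiv\pm1\pmod8$,
we get $m_{k-1}\equiv d_k\pmod8$, and Lemma~\ref{lem:type1} gives
$d_{k-3}\ne0$. But the digits at all odd positions from $7$ to $k-1$ are zero.

So $k$ is odd. By Lemma~\ref{lem:odd}(a), $d_k\equiv m_{k-1}\pmod8$,
and by~\eqref{eq:table} this residue is $1$ or $3$. Hence $d_k=1$ and $k$ is
one of $11,15,19,\dots$. In particular $d_{k-1}=0$, so
Lemma~\ref{lem:odd}(b) gives $10-\mu\equiv m_k\equiv1\pmod{16}$. Thus $\mu=9$.
Also
\[
 r_2\ge\lambda_2-\lambda_6+\lambda_{k-2}-\tau_{k-1}>\eps^{-1}-\eps^{-3},
\]
and~\eqref{eq:claim} follows from the definition of $V$.

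Since $m_1\equiv9\pmod{16}$, Lemma~\ref{lem:odd}(b) gives $d_0=-1$ and
$d_{-1}=0$. The position $0$ has type $0$. By the mirror image of
Lemma~\ref{lem:type0}, the position $-2$ has type $1$, with $d_{-2}=1$ and
$m_{-1}\equiv1\pmod8$. The mirror image of Lemma~\ref{lem:type1} then gives
$(d_1,d_0,\dots,d_{-6})=W$. So~\eqref{eq:claim} applies after reflection about
$1$, and it yields $p-d_0-l_0<V$. By~\eqref{eq:odd} and~\eqref{eq:rho},
\[
 |N(w(1,1))|<V^2/\eps=\rho^4 .
\]
But $v(q(1,1))=4$ by~\eqref{eq:val}, so~\eqref{eq:exc} fails.
\end{proof}

\subsection{Proof of statement (B)}

\begin{proposition}\label{prop:B}
Every exceptional element lies in $p+R$.
\end{proposition}

\begin{proof}
Suppose that some digit is nonzero. By periodicity there are nonzero digits
arbitrarily far in both directions. By Lemmas~\ref{lem:odd}(a)
and~\ref{lem:critical}, each of them satisfies
$m_{n-1}\equiv m_n\equiv m_{n+1}\equiv d_n\pmod4$. Thus
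$m_{n-1}m_n\equiv m_nm_{n+1}\equiv1\pmod4$ when $d_n\ne0$, whereas
$m_nm_{n+1}\equiv-m_{n-1}m_n\pmod4$ when $d_n=0$. Successive nonzero digits are
therefore separated by an even number of zeros, so their positions alternate in
parity.

Take an even $n$ with $d_n\ne0$. The next nonzero digit is at an odd position
$k$, and $m_k\equiv\pm1\pmod8$ by Lemma~\ref{lem:odd}(a). For every even $j$
with $n<j<k$ we have $m_{j-1}\equiv-m_{j+1}\pmod8$. Hence
$m_{n+1}\equiv\pm1\pmod8$, and so $m_{n+1}\equiv d_n\pmod8$. Likewise
$m_{n-1}\equiv d_n\pmod8$. Now~\eqref{eq:cong} gives $2d_n\equiv-2d_n\pmod8$,
which is false.

So all digits vanish. By~\eqref{eq:digit}, $4\max|x_n|\le2\max|x_n|$, and every
$x_n$ is zero. Thus $z_0,z_1\in\frac12+\Z$. The same holds for the coordinates
$p_0=\frac12$ and $p_1=\frac72$, so $z-p\in R$.
\end{proof}

\section{Failure of division above \texorpdfstring{$T$}{T}}\label{sec:family}

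We turn to statement (A). We first show that only corner remainders need to be
examined. We then build an element with prescribed digits and evaluate its
corner remainders.

\subsection{Small remainders}

\begin{lemma}\label{lem:only}
Let $z\in K$ have an expansion with digits in $\{-1,0,1\}$. Then every
remainder $w$ of $z$ with $|N(w)|<1$ is a corner remainder.
\end{lemma}

\begin{proof}
The coordinates of $w$ have a common denominator, so $|w_n|$ has a least value
over the even $n$. After a shift it occurs at $n=0$. Write $w=a+b\sqrt{14}$.
By~\eqref{eq:first}, $|15b\pm4a|\ge|b|$ for both signs, so $|a|\le\frac72|b|$
or $|a|\ge4|b|$. In both cases $|N(w)|\ge\frac74b^2$. Hence $|b|<1$, and
$w_0=s/2-x_0$ for some sign $s$.

Let $i,j$ be as in Lemma~\ref{lem:norms}(a), so that $i+j\ge2$. If both are
positive, then $|N(w)|\ge(1+\kappa-\tau_1)^2>1$. If one is negative, the other
is at least $3$, and
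\[
 |N(w)|\ge(3+\kappa-\tau_1)(1-\kappa-\tau_1)>(3.069)(0.327)>1 .
\]
Therefore $i=0$ or $j=0$.
\end{proof}

\subsection{A periodic sequence of digits}
Let $M$ be a positive integer with $M\equiv33\pmod{64}$, and let $k=2M+1$.
Define
\begin{equation}\label{eq:family}
 (d_1,\dots,d_8)=W,\qquad d_9=\dots=d_{k-1}=0,\qquad d_k=1,
\end{equation}
and extend the sequence so that it is symmetric about $1$ and about $k$. It
then has period $4M$.

\begin{lemma}\label{lem:family}
Some $z\in K$ with $v(z)\ge10$ has an expansion with these digits, for which
$w(k-1,1)=z$ and~\eqref{eq:table} holds with $\mu=9$.
\end{lemma}

\begin{proof}
The cyclic system $a_nx_n-x_{n-1}-x_{n+1}=d_n$, with $n$ taken modulo $4M$, is
strictly diagonally dominant. So it has a unique solution, which is rational
and symmetric about $1$ and $k$. From $4\max|x_n|\le1+2\max|x_n|$ we get
$|x_n|\le\frac12$. The equations at $1$ and $k$ read $4x_1-2x_2=1$ and
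$4x_k-2x_{k-1}=1$.

Put $u=\frac12-x_k$, and define $z$ by $z_k=u$ and
$z_{k-1}=\frac12-x_{k-1}=2u$. The numbers $m_n=2(z_n+x_n)$ satisfy
$m_{k-1}=m_k=1$ and $m_{n-1}+m_{n+1}=a_nm_n-2d_n$, so they are all odd
integers. Thus $(x_n)$ is an expansion of $z$, and $q(k-1,1)=0$. Since
$k\equiv3\pmod4$, the values of $m_{k-1}$ and $m_k$ agree
with~\eqref{eq:table} for $\mu=9$, and hence so do those of $m_1,\dots,m_k$.

It remains to compute $u$. Write $\eps^M=A+B\sqrt{14}$, and let $c_n$ be the
coordinates of $\sqrt{14}/\pi=2\sqrt{14}-7$. Then $c_k=A$, $c_{k-1}=2A-7B$, and
\[
 (c_1,\dots,c_8)=(1,\ 2,\ 15,\ 58,\ 449,\ 1738,\ 13455,\ 52082).
\]
Multiply the $n$th equation of the system by $c_n$ for $n=1,k$ and by $2c_n$
for $1<n<k$, and add. All unknowns except $x_k$ cancel, and we obtain
\[
 14Bx_k=1+2(-2+58-52082)+A=A-104051 .
\]
Thus $u=(104051+7B-A)/(14B)$.

We have $\eps^2=449+120\sqrt{14}\equiv1+8\sqrt{14}\pmod{16}$. Squaring four
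times gives $\eps^{32}\equiv1+128\sqrt{14}\pmod{256}$, and so
$\eps^{64}\equiv1$ and $\eps^M\equiv\eps^{33}\equiv15+132\sqrt{14}\pmod{256}$.
Hence $\ord(14B)=3$, while the numerator of $u$ is congruent modulo $256$ to
$104051+924-15=410\cdot256$. So $\ord u\ge5$, and $v(z)\ge10$ by
Lemma~\ref{lem:coord}(b).
\end{proof}

Up to a unit, this $z$ is the element denoted $r_M$
in~\cite[Section~5]{Cardon}.

\subsection{Proof of statement (A)}

\begin{proposition}\label{prop:A}
Let $t>T$. If $M\equiv33\pmod{64}$ is large enough, then every remainder $w$ of
the element $z$ of Lemma~\ref{lem:family} has $\phi_t(w)\ge1$.
\end{proposition}

\begin{proof}
All remainders have nonnegative valuation and $t>2$, so we need only consider
those with $|N(w)|<1$. These are corner remainders by Lemma~\ref{lem:only}. The
reflections about $1$ and $k$ fix $(x_n)$, so they permute the corner
remainders, and they preserve $\phi_t$. It is therefore enough to treat
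$w(n-1,s)$ and $w(n,s)$ for even $n$ with $2\le n\le k-1$.

If $d_{n-1}=d_{n+1}=0$ and $sd_n\le0$, then by~\eqref{eq:corner} both have
absolute norm at least $(p-\tau_2)(\kappa-\tau_2)>(3.3)(0.32)>1$. This leaves
six pairs $(n,s)$. The table gives their tails, with errors of at most
$\tau_7<0.00002$, and the lower bounds for the absolute norms that result
from~\eqref{eq:corner}.
\begin{center}\small
\begin{tabular}{crrccll}
\toprule
$n$&$s$&$d_n$&$l_n$&$r_n$&$|N(w(n-1,s))|$&$|N(w(n,s))|$\\ \midrule
$2$&$1$&$-1$&$\lambda_1-\lambda_2+\lambda_4$&$\lambda_2-\lambda_6$&
 $0.62$&$1.39$\\
$2$&$-1$&$-1$&$\lambda_1-\lambda_2+\lambda_4$&$\lambda_2-\lambda_6$&
 $1.43$&$1.04$\\
$4$&$1$&$1$&$-\lambda_2+\lambda_3-\lambda_4+\lambda_6$&$-\lambda_4$&
 $0.94$&$0.891$\\
$8$&$-1$&$-1$&$\lambda_4-\lambda_6$&$0$&$0.88$&$0.87$\\
$k-1$&$1$&$0$&$0$&$\lambda_1$&$1.15$&$0.37$\\
$k-1$&$-1$&$0$&$0$&$\lambda_1$&$1.34$&$2.12$\\
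\bottomrule
\end{tabular}
\end{center}
Six entries are less than $1$. Since $v(z)\ge10$, we can read the valuations of
these remainders from~\eqref{eq:val} and~\eqref{eq:table} with $\mu=9$.
\begin{itemize}
\item The remainders $w(3,1)$ and $w(4,1)$ have valuation $1$, and
$0.891>\rho$.
\item The remainders $w(7,-1)$ and $w(8,-1)$ have valuation at least $2$, and
$0.87>\rho^2$.
\item The remainder $w(k-1,1)=z$ has valuation at least $10$, and
$0.37>0.8^5>\rho^{10}$.
\end{itemize}
As $t/2>1/\rho>1$, these five satisfy $\phi_t(w)>1$.

The sixth is $w(1,1)$, which has valuation $4$. As $M\to\infty$, the tails
$l_0=r_2$ tend to $\lambda_2-\lambda_6=\eps^{-1}-\eps^{-3}$.
By~\eqref{eq:odd} and~\eqref{eq:rho},
\[
 \phi_t(w(1,1))=\frac{(p+1-r_2)^2}{\eps}\Bigl(\frac t2\Bigr)^4
 \longrightarrow\frac{V^2}{\eps}\Bigl(\frac t2\Bigr)^4
 =\Bigl(\frac tT\Bigr)^4>1.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

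\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:p} excludes the weights $t\le\sqrt5$, and
Proposition~\ref{prop:A} excludes the weights $t>T$. Let $\sqrt5<t\le T$ and
$z\in K$. By \S\ref{sec:euclid} we must find a remainder $w$ of $z$ with
$\phi_t(w)<1$. If $z\in R$ we take $w=0$, and if $z\in p+R$ we take $w=p$.

Suppose that $z$ lies in neither class. If $v(z)\ge0$, then $cz\in R$ for some
odd integer $c$, by Lemma~\ref{lem:coord}(b). In this case we replace $z$ by
$(1-c^2)z$, which lies in the same class and has valuation at least $6$. In all
cases Proposition~\ref{prop:B} provides a remainder $w=z-q$ with
\[
 v(q)\le4,\qquad |N(w)|<\rho^{v(q)}\le1 .
\]
If $v(z)<0$, then $v(w)<0$, and $\phi_t(w)<|N(w)|<1$ because $t>2$. Otherwise
$v(w)=v(q)$ lies between $0$ and $4$, and
\[
 \phi_t(w)\le\phi_T(w)=|N(w)|\,\rho^{-v(q)}<1 .
\]
Both assertions of the theorem follow.
\end{proof}

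\begin{proof}[Proof of Corollary~\ref{cor:integer}]
The function is $\phi_t^6$ with $t=2^{7/6}$, and a positive power of a
Euclidean function is Euclidean. We have $t>\sqrt5$ since $2^7>5^3$. We have
$t<T$ since $\rho^{12}<0.628^3<\frac14=(2/t)^{12}$.
\end{proof}

\section{Open problems}\label{sec:questions}

Cardon~\cite[Section~7]{Cardon} asks for the Euclidean minimum of $\phi_t$
inside the window, and for the windows of other real quadratic fields. The
digits suggest a way to approach each problem.

The inequalities~\eqref{eq:G1} and~\eqref{eq:G4} hold with little to spare, so
our description of the possible words does not survive much weakening
of~\eqref{eq:exc}.

\begin{question}
For $\sqrt5<t<T$, is the Euclidean minimum of $\phi_t$ determined by a sequence
of digits that is eventually periodic in both directions?
\end{question}

For $D=n^2-2$, the element $n+\sqrt D$ has norm $2$, and the
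recurrence~\eqref{eq:rec} has an analogue with coefficients $2n$ and $n$. Our
ring is the case $n=4$.

\begin{question}
Can the recurrence with coefficients $10$ and $5$ be used to find the Euclidean
windows of the primes of $\Z[\sqrt{23}]$?
\end{question}

\begin{thebibliography}{9}

\bibitem{BSD}
E.~S. Barnes and H.~P.~F. Swinnerton-Dyer, \emph{The inhomogeneous minima of
binary quadratic forms (III)}, Acta Math. \textbf{92} (1954), 199--234.

\bibitem{Bedocchi}
E.~Bedocchi, \emph{L'anneau $\Z[\sqrt{14}]$ et l'algorithme euclidien},
Manuscripta Math. \textbf{53} (1985), 199--216.

\bibitem{Cardon}
D.~A. Cardon, \emph{The exact Euclidean window of $\Z[\sqrt{14}]$},
arXiv:2610.24309 (2026).

\bibitem{CL}
S.~Cavallar and F.~Lemmermeyer, \emph{Euclidean windows}, LMS J. Comput. Math.
\textbf{3} (2000), 336--355; arXiv:1202.6020.

\bibitem{Harper}
M.~Harper, \emph{$\Z[\sqrt{14}]$ is Euclidean}, Canad. J. Math. \textbf{56}
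(2004), 55--70.

\bibitem{Pinner1}
C.~G. Pinner, \emph{More on inhomogeneous Diophantine approximation},
J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 539--557.

\bibitem{Pinner2}
C.~G. Pinner, \emph{On the inhomogeneous spectrum of period two quadratics},
arXiv:1603.06179 (2016).

\end{thebibliography}

\end{document}
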